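\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

{\bf Ferromagnetism on Directed Small-World Networks and Directed Random Graphs}

\bigskip
{\bf \large Article Outline}
\bigskip

Glossary

1. Definition and Introduction

2. Ising Model

3. Ising Model on Small-World Networks

4. Ising Model on Random Graphs

5. Future Directions

\bigskip
{\bf \large Glossary}
\bigskip

{\bf Input}

A link $u\to v$ makes the spin at its source $u$ an input of the site $v$. It has no effect on $u$.

\medskip
{\bf Magnetisation}

The average $m(t)$ of the $N$ spins at time $t$.

\medskip
{\bf Shortcut}

A lattice link whose source has been replaced by a uniformly random site.

\medskip
{\bf With high probability (whp)}

With probability tending to one as $N\to\infty$, over the choice of the network. The network then stays fixed while the spins evolve.
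\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Definition and Introduction}

Ising spins on a directed network have an update rule but in general no energy function, so the equilibrium proofs of ferromagnetism do not apply. We call such a system ordered if its magnetisation stays away from zero for a time exponential in $N$. Stauffer's review \cite{stauffer} reports that simulations find a spontaneous magnetisation on directed small-world lattices and on directed random graphs, and it ends by asking for a theory. We give proofs for both networks.

The directed small-world model is due to S\'anchez, L\'opez and Rodr\'{\i}guez \cite{sanchez}, who simulated it with Metropolis rates. Luz and Lima \cite{luz} simulated the majority-vote version. We know of no earlier proof that either has an ordered phase. Theorem 1 establishes one for every rewiring probability $p>0$, in every dimension $d\ge2$ and on rings with at least four inputs per site. Theorem 2 shows that the ring loses its magnetisation at a temperature of order $1/\ln(1/p)$. This is the scale found by Barrat and Weigt \cite{barrat} for the undirected ring by equilibrium methods.

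On directed random graphs the inputs of a site are nearly independent for short times, which gives the closed equation of Derrida, Gardner and Zippelius \cite{dgz}. Godr\`eche and Bray \cite{godreche} solved the Ising model on directed trees. Lipowski et al.\ \cite{lipowski} applied the closed equation to directed Erd\H{o}s--R\'enyi graphs, regarded it as inexact there, and observed order for mean degrees above about 1.9. The tree argument stops working after a time of order $\ln N$, so it says nothing about the lifetime of the magnetised state. Theorem 3 shows that the equation is exact as $N\to\infty$, uniformly up to time $e^{cN}$ and at every positive temperature. The closest rigorous results known to us give exponential lifetimes for the threshold contact process \cite{chatterjee,mountford}. They use a duality which Ising spins lack.

Both of our main proofs first confine an arbitrary small damage and then remove it in rounds. The counting resembles the decoding of expander codes \cite{sipser}.

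\section{Ising Model}

Site $v$ carries a spin $S_v=\pm1$, and $h_v$ is the sum of its inputs. With $\beta=J/k_BT$, the spin flips in continuous time at rate
$$ \frac1{1+e^{2\beta S_vh_v}}\quad\mbox{(heat bath)}\qquad\mbox{or}\qquad \min(1,e^{-2\beta S_vh_v})\quad\mbox{(Metropolis)}. $$
In the majority-vote model with noise $q\le1/2$, the rate is $q$, $1/2$ or $1-q$ when $S_vh_v$ is positive, zero or negative, respectively.

Two simple facts limit what can be proved. First, for two inputs $\tanh(\beta h_v)=\frac12h_v\tanh2\beta$. If all sites have two inputs, the heat bath started from all plus therefore gives $\E\,m(t)=e^{-(1-\tanh2\beta)t}$ on any network (compare \cite{godreche}). Second, with $O(N)$ links and $T>0$, all spins turn minus within a given unit of time with probability at least $e^{-CN}$. Thus more than two inputs are needed, and an exponential lifetime is the longest possible.

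We often use the following bound. Let at most $N$ variables $Y_v\in[0,1]$ be functions of independent random data, each sharing data with fewer than $b$ others. They split into $b$ independent families, and Hoeffding's inequality gives
\begin{equation}\label{conc}
\Pr\Big(\Big|\sum_v(Y_v-\E Y_v)\Big|>\varepsilon N\Big)\le2b\,e^{-2\varepsilon^2N/b^2}.
\end{equation}

\section{Ising Model on Small-World Networks}

\subsection{Definitions}

The lattice is either a periodic cube in $d\ge2$ dimensions, with $K=2d$ neighbours per site, or a ring ($d=1$) with $k\ge2$ neighbours on each side and $K=2k$. Each site receives a link from each neighbour. Independently with probability $p$, each link becomes a shortcut. Every site thus keeps $K$ inputs, as in \cite{sanchez}.

We allow any flip rates which are at most 1 and satisfy:
\begin{itemize}
\item[(H1)] a plus spin with more than $K/2$ plus inputs flips at rate at most $\theta$;
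\item[(H2)] a minus spin with at least $K/2$ plus inputs flips at rate at least $\rho$.
\end{itemize}
The three rules of Sec.~2 qualify with $\rho=1/2$ and $\theta=e^{-4\beta}$ or $\theta=q$. The two Ising rules also qualify in an external field of either sign and of strength at most $k_BT$, with $\rho=1/9$ and $\theta=e^{2-4\beta}$.

\subsection{Phase transitions}

\begin{theorem}
Fix one of these lattice types and $p,\rho,\varepsilon\in(0,1]$. There are $\theta,\delta,c>0$ such that whp the following holds. For all rates obeying {\rm(H1)} and {\rm(H2)}, and every initial state with at most $\delta N$ minus spins,
\begin{equation}\label{order}
\Pr\big(m(t)\ge1-\varepsilon\mbox{ for all }t\le e^{cN}\big)\ge1-e^{-cN}.
\end{equation}
\end{theorem}

So an arbitrarily small density of shortcuts gives exponentially long order at low temperature, even against a weak opposing field.

\begin{theorem}
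Take the ring with $k\ge2$, heat-bath or Metropolis rates, and no field. Let $\varepsilon\in(0,1)$ and let $p>0$ be small enough, depending on $k$ and $\varepsilon$.

{\rm(a)} If $\beta\ge8k^2\ln(1/p)$, the conclusion of Theorem 1 holds for some $\delta,c>0$.

{\rm(b)} If $\beta\le(1-\varepsilon)\ln(1/p)/[k(k+1)]$, there are $t_0,c>0$ such that whp $\Pr(|m(t)|>\varepsilon)\le e^{-cN}$ for every $t\ge t_0$ and every initial state.
\end{theorem}

For the proofs, give each site an up-clock and a down-clock. Both are Poisson processes of rate 1, and each tick has an independent uniform mark in $[0,1]$. A minus spin flips at an up-tick, and a plus spin at a down-tick, if the mark is at most its current flip rate. A down-tick with mark at most $\theta$ is called {\it noise}. An up-tick with mark at most $\rho$ is a {\it push}.

Distances are measured on the lattice in the maximum norm. Let $B(A,r)$ be the set of sites within distance $r$ of $A$, and let $\Lambda_v=B(v,R)$ for a large integer $R$.

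\subsection{Shelters}

Call a site {\it free} if all its inputs are shortcuts. Sites are free independently with probability $p^K$. While the shortcuts carry plus, free sites act like the frozen plus spins of Damron et al.\ \cite{damron}, and we borrow their boxes with frozen corners. Here the sources of the shortcuts can themselves turn minus, so our boxes must tolerate one wrong shortcut at any position.

Fix $v$ and $w\in\Lambda_v$. For $y\in\Lambda_v$ and a set $Y$, let $s(y,Y)$ be $K$ if $y$ is free, and otherwise the number of lattice neighbours of $y$ in $Y$. In both cases subtract 1 if $y=w$. Suppose that $Y$ is all plus and that all shortcuts into $\Lambda_v$ carry plus, except possibly one ending at $w$. Then $y$ has at least $s(y,Y)$ plus inputs.

A {\it shelter} for $(v,w)$ is a set $Q$ with $v\in Q\subset\Lambda_v$ such that
\begin{itemize}
\item[(S1)] $s(y,Q)>K/2$ for all $y\in Q$;
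\item[(S2)] $Q$ can be listed as $y_1,y_2,\dots$ with $s(y_j,\{y_1,\dots,y_{j-1}\})\ge K/2$.
\end{itemize}
The site $v$ is {\it protected} if it has a shelter for every $w\in\Lambda_v$. This depends only on which sites of $\Lambda_v$ are free.

\begin{lemma}\label{shelter}
The probability that $v$ is unprotected decays faster than any power of $R$. On the ring it is at most $2(1-p^{2k^2})^{\lfloor R/k\rfloor}$.
\end{lemma}

\begin{proof}
On the ring, except with the stated probability, $\Lambda_v$ contains a group of $k$ consecutive free sites on each side of $v$. Let $Q$ be the interval formed by these groups and the sites between them. Then $s(y,Q)\ge K-1>K/2$ on $Q$. Put $w'=w$ if $w$ lies between the groups, and $w'=v$ otherwise. List the groups first, then the other sites moving inwards towards $w'$ from each side, and $w'$ last. This gives (S2).

For $d\ge2$ we need an estimate from bootstrap percolation \cite{vanenter,schonmann}, whose proof we include. Call a $j$-dimensional cube {\it spanned} if it can be filled by starting from its free sites and repeatedly adding sites with at least $j$ filled neighbours in it. Let $\pi_j(\ell)$ be the probability that a cube of side $\ell$ is not spanned. We claim that $\pi_j$ decays faster than any power.

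We have $\pi_1(\ell)=(1-p^K)^\ell$. For the induction step, note that a layer adjacent to a filled box gets filled if it is a union of spanned $(j-1)$-dimensional cubes. Growth from $[1,n]^j$ to $[1,n+1]^j$ therefore fails with probability at most $j2^{j-1}\pi_{j-1}(n)$. These bounds sum to at most $1/2$ over $n\ge n_0$, for some $n_0$. Independently, $[1,n_0]^j$ is entirely free with positive probability. Hence $\pi_j(n)\le1-c_0$ for all $n\ge n_0$, with $c_0>0$.

Now let $n=\lfloor\sqrt\ell\rfloor$. A cube of side $\ell$ contains $n$ disjoint cubes of side $n$. It is spanned if one of these is spanned and so are all its $(j-1)$-dimensional cubes of side $n$. Thus $\pi_j(\ell)\le(1-c_0)^n+j\ell^j\pi_{j-1}(n)$, which proves the claim.

Except with a probability smaller than any power of $R$, two things therefore hold. All cubes of side $\ell=\lfloor R/4\rfloor$ in $\Lambda_v$ are spanned. Also, there are $r_1\in[R/4,R/2)$ and $r_2\in(3R/4,R]$ such that all corners of $B(v,r_1)$ and $B(v,r_2)$ are free.

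If $|w-v|\ge R/2$, take $Q=B(v,r_1)$, a union of $\ell$-cubes avoiding $w$. Otherwise take $Q=B(v,r_2)$. Then $Q\setminus\{w\}$ is the union of the boxes $\{y\in Q:y_i>w_i\}$ and $\{y\in Q:y_i<w_i\}$. All their sides are at least $\ell$, so this too is a union of $\ell$-cubes avoiding $w$.

In both cases, filling these cubes in turn and adding $w$ last (if $w\in Q$) gives (S2). For (S1), the corners are free and all other sites have at least $d+1$ neighbours in $Q$. If $w\in Q$, it is an interior site and $s(w,Q)\ge2d-1>d$.
\end{proof}

Call a time interval {\it quiet} for $(v,w)$ if there is no noise in $\Lambda_v$ and all shortcuts into $\Lambda_v$ carry plus throughout, except possibly one ending at $w$. By (S1) and (H1), a shelter which is all plus stays so during a quiet interval.

For protected $v$, a {\it repair} in a time interval is an event, determined by the ticks in $\Lambda_v$ during that interval, with this property: for every $w$ for which the interval is quiet, the shelter for $(v,w)$ is all plus at its end, whatever the initial spins.

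Here is one. Suppose that in some unit of time $\Lambda_v$ has no down-tick, and each of its sites gets a push in each of $|\Lambda_v|$ equal parts of that unit. By (S2) and (H2), the shelter fills with plus. This has a positive probability independent of $N$, and disjoint time units are independent. So the probability of no repair in an interval of length $\tau$ tends to zero as $\tau\to\infty$.

\subsection{Proof of Theorem 1}

Put
$$ b=(6R+1)^d,\qquad \delta_0=\frac1{4e^2(eKb^2)^3},\qquad \delta=\frac{\delta_0}8,\qquad \gamma=\frac\delta{5b}. $$

\begin{lemma}\label{sparse}
Whp, for every set $A$ with $1\le|A|\le\delta_0N$, fewer than $3|A|/2$ shortcuts have both ends in $B(A,3R)$.
\end{lemma}

\begin{proof}
Let $|A|=a$. At most $Kba$ links end in $B(A,3R)$. Each is, independently, a shortcut from that set with probability at most $ba/N$. The chance of at least $3a/2$ such shortcuts is at most $(eKb^2a/N)^{3a/2}$. There are at most $(eN/a)^a$ sets $A$, so the failure probability is at most
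$$ \sum_{1\le a\le\delta_0N}2^{-a}\Big(\frac a{\delta_0N}\Big)^{a/2}\longrightarrow0. \qedhere $$
\end{proof}

{\it Constants.} Since $\gamma$ is of order $R^{-7d}$, Lemma \ref{shelter} lets us choose $R$ so that a site is unprotected with probability at most $\gamma/4$, and $b\delta_0\le\varepsilon/2$. Let $n$ be the least integer with $(3/4)^n\le\gamma$. Choose $\tau\ge1$ so that a repair fails in time $\tau$ with probability at most $\gamma/(8n)$. Finally put
\begin{equation}\label{theta}
\theta=\frac\gamma{8bn\tau}.
\end{equation}
By (\ref{conc}), whp at most $\gamma N/2$ sites are unprotected. Fix a network with this property and that of Lemma \ref{sparse}.

Divide $[0,n\tau]$ into $n$ periods of length $\tau$. Let $X$ consist of the sites $v$ which are unprotected, or have noise in $\Lambda_v$ during $[0,n\tau]$, or lack a repair in some period. The last two events together have probability at most $\gamma/4$. By (\ref{conc}), $|X|\le\gamma N$ except with probability $e^{-c'N}$. Assume this, and let the set $Z$ of minus spins at time 0 have at most $\delta N$ sites. The rest of the argument is deterministic.

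\medskip
{\it Confinement.} For a set $U$, let $W(U)$ be the set of $v$ such that at least two shortcuts from $U$ end in $\Lambda_v$. Start with $A=A_0=Z\cup X$, so that $|A_0|\le\delta_0N/4$. As long as $W(B(A,2R))$ contains a site outside $B(A,2R)$, add one such site to $A$.

The added sites are more than $2R$ apart, so their boxes $\Lambda_v$ are disjoint. After $j$ additions, at least $2j$ shortcuts therefore have both ends in $B(A,2R)$. If $A_0$ is empty, nothing is added. Otherwise $j=3|A_0|$ would contradict Lemma \ref{sparse}. So the process stops with $|A|\le\delta_0N$, and $U_0=B(A,2R)$ satisfies
$$ U_0\supset B(Z,R)\cup X\cup W(U_0),\qquad |U_0|\le\varepsilon N/2. $$

No site outside $U_0$ turns minus during $[0,n\tau]$. Indeed, let $v$ be the first to do so. It is protected, and at most one shortcut from $U_0$ ends in $\Lambda_v$. Let $w$ be its end, or any site of $\Lambda_v$ if there is none. The shelter for $(v,w)$ is all plus at time 0, and the time before the flip is quiet. So $v$ has a strict majority of plus inputs, and the flip needs noise, contrary to $v\notin X$.

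\medskip
{\it Removal.} Put $U_{i+1}=X\cup W(U_i)$. These sets decrease, because $U_1\subset U_0$ and $W$ is monotone. We claim that all sites outside $U_i$ are plus during $[i\tau,n\tau]$. If this holds for $i$ and $v\notin U_{i+1}$, then $[i\tau,n\tau]$ is quiet for some $(v,w)$. The repair in the next period fills the shelter, which then stays plus. This proves the claim by induction.

Let $a_i\le\delta_0N$ be the size of a smallest set $A$ with $U_i\subset B(A,2R)$. Let $A'$ be a maximal subset of $W(U_i)$ with mutual distances above $2R$. Then $W(U_i)\subset B(A',2R)$. Since $A'\subset U_i$, the disjoint boxes around $A'$ supply $2|A'|$ shortcuts with both ends in $B(A,3R)$. Lemma \ref{sparse} gives $|A'|\le\frac34a_i$, and hence
$$ a_{i+1}\le\gamma N+\tfrac34a_i. $$
Thus $a_n\le5\gamma N$ and $|U_n|\le5b\gamma N=\delta N$.

Except with probability $e^{-c'N}$, we therefore have $m(t)\ge1-\varepsilon$ on $[0,n\tau]$, and again at most $\delta N$ minus spins at time $n\tau$. The Markov property and a union bound over successive intervals give (\ref{order}) with $c=c'/3$. \qed

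\subsection{Proof of Theorem 2}

(a) We need a faster repair. Let $\rho$ be the flip rate at a tie, which is $1/2$ or $1$. A plus spin with at least $k$ plus inputs flips at rate at most $\rho$. We now count $v$ as protected only if it has the two free groups in the proof of Lemma \ref{shelter}, and we use the shelter $Q$ and site $w'$ found there.

An attempt at repair begins with one unit of time in which all sites of both groups get a push. We then place a marker $a$ on the innermost site of the left group. It moves right when the site $a+1$ gets a push, provided $a+1<w'$. It moves left when the site $a$ gets a down-tick with mark at most $\rho$, provided $a$ is not in the group.

In a quiet interval all sites of $Q$ up to the marker are plus. Indeed, those behind it have more than $k$ plus inputs, while $a$ and any site $a+1<w'$ have at least $k$. Define a second marker symmetrically on the right.

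The pair of markers is a random walk with rate $\rho$ per edge on a rectangle with at most $R^2$ points and diameter at most $2R$. By the commute time identity \cite{levin}, a mean hitting time is at most the number of points times the diameter divided by $\rho$, here at most $4R^3$. So with probability at least $1/2$ the markers reach $(w'-1,w'+1)$ within time $8R^3$. If in the next unit of time they rest and $w'$ gets a push, then $Q$ is all plus.

An attempt thus lasts at most $10R^3$ and succeeds with a probability bounded below in terms of $k$ alone. With $\tau=R^4$, independent attempts and a union bound over $w$ show that repair fails with probability at most $CRe^{-c''R}$, where $C$ and $c''$ depend only on $k$.

Take $R=\lceil p^{-2k^2-1}\rceil$. By Lemma \ref{shelter}, a site is unprotected with probability at most $2e^{-1/(2kp)}$. All requirements of Sec.~3.4 now hold for small $p$. Since $\gamma$ is of order $R^{-7}$ and $n=O(\ln R)$, Eq.~(\ref{theta}) gives $\theta\ge R^{-13}\ge p^{32k^2}\ge e^{-4\beta}$.

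\medskip
(b) Let $\ell=\lfloor p^{-1+\varepsilon/2}\rfloor$ and $I=B(v,\ell)$. A shortcut ends in $I$ with probability at most $K(2\ell+1)p$, which tends to zero with $p$. By (\ref{conc}), whp only a small fraction of the sites have such a shortcut.

For any other $v$, freeze the spins outside $I$ to plus and restart $I$ from all plus at time $t-t_0$. For both rules the clocks preserve the order of configurations, so this can only raise $S_v(t)$. The modified dynamics is reversible. For large $t_0$ its mean spin at $v$ is close to the equilibrium value with plus boundary.

By the Fortuin--Kasteleyn comparison \cite{grimmett}, that value is at most the probability that $v$ is joined to the outside of $I$ when bonds are open independently with probability $1-e^{-2\beta}$. Each gap between consecutive sites is crossed by $k(k+1)/2$ bonds, and gaps $k$ apart share no bond. The probability is therefore at most
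$$ 2\big(1-e^{-\beta k(k+1)}\big)^{\lfloor\ell/k\rfloor}\le2\exp\big(-p^{1-\varepsilon}\lfloor\ell/k\rfloor\big), $$
which tends to zero with $p$. Each modified spin depends only on the clocks in its interval, so (\ref{conc}) bounds $\Pr(m(t)>\varepsilon)$. Reversing all spins gives the other bound. \qed

\section{Ising Model on Random Graphs}

\subsection{Definitions}

Each site $v$ independently draws a number $D_v$ of inputs, distributed as a variable $D$ with finite mean. It chooses their sources independently and uniformly. If $D$ is Poisson with mean $\bar D$, conditioning on the absence of loops and multiple links gives the directed Erd\H{o}s--R\'enyi graph with link probability $\bar D/(N+\bar D)$. The condition has probability bounded away from zero, so our results hold for that graph too. Define
$$ F(\mu)=\E\tanh\big(\beta(\xi_1+\dots+\xi_D)\big), $$
where the $\xi_i=\pm1$ are independent with mean $\mu$. Write $\Sigma$ for this sum when $\mu=0$.

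\subsection{Phase transitions}

\begin{theorem}
Take heat-bath rates with $0<\beta<\infty$. Draw the initial spins independently, with mean $\mu(0)\in(0,1]$, and let $\dot\mu=F(\mu)-\mu$. For every $\varepsilon>0$ there is $c>0$ such that, whp over the graph and the initial spins,
\begin{equation}\label{track}
\Pr\big(|m(t)-\mu(t)|\le\varepsilon\mbox{ for all }t\le e^{cN}\big)\ge1-e^{-cN}.
\end{equation}
The limit $\mu(\infty)$ is positive if $\lambda=\E[\Sigma\tanh\beta\Sigma]>1$, and zero otherwise.
\end{theorem}

We begin with the last sentence. The function $F$ is odd, with $F'(0)=\lambda$ and $F(1)<1$. Given $D=n\ge2$, its second derivative is
$$ \tfrac14n(n-1)\,\E\,\Delta(\xi_1+\dots+\xi_{n-2}), $$
where $\Delta(s)=\tanh\beta(s+2)-2\tanh\beta s+\tanh\beta(s-2)$. The function $\Delta$ is odd and is negative for integers $s\ge1$. For $\mu>0$ a positive value $s$ of the sum is more likely than $-s$. So $F$ is strictly concave on $[0,1]$ if $\Pr(D\ge3)>0$. Otherwise it is linear with slope below 1. This proves the claim about $\mu(\infty)$.

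As $\beta$ grows, $\lambda$ increases from 0 to $\E|\Sigma|$. Thus $T_c>0$ exactly when $\E|\Sigma|>1$, and $T_c$ then solves $\lambda=1$. If also $\E D^3<\infty$, the same formula gives $F'''(0)<0$, so $\mu(\infty)$ vanishes as $(T_c-T)^{1/2}$.

For Erd\H{o}s--R\'enyi graphs $\Pr(\Sigma=n)=e^{-\bar D}I_n(\bar D)$, with modified Bessel functions $I_n$. The condition for $T_c>0$ becomes
$$ \bar De^{-\bar D}\,[I_0(\bar D)+I_1(\bar D)]>1, $$
with equality at $\bar D\simeq1.85$. This identifies the threshold observed in \cite{lipowski}.

It remains to prove (\ref{track}). We use bits $\sigma_v=(1+S_v)/2$ and write $\av x$ for the average of a vector $x\in[0,1]^N$. Each bit is resampled at the ticks of a single rate-one clock, by comparing a uniform mark with a nondecreasing function of the inputs. Let $G(x)_v$ be the probability of the result 1 when the links $u\to v$ carry independent bits with means $x_u$. Then $G$ is monotone and
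\begin{equation}\label{lip}
G(x)_v\ge G(y)_v-\sum_{u\to v}(y_u-x_u)_+ .
\end{equation}
Let $\Phi_t$ be the flow of $\dot x=G(x)-x$, so that
\begin{equation}\label{flow}
\Phi_tx=e^{-t}x+\int_0^te^{-(t-s)}G(\Phi_sx)\,ds .
\end{equation}
Picard iteration shows that $\Phi_t$ is monotone and that $G(x)\ge x$ implies $\Phi_tx\ge x$.

Let $f(x)=[1+F(2x-1)]/2$, and let $\varphi_t$ be the flow of the scalar equation $\dot x=f(x)-x$. Our solution converges to the largest fixed point $x^*$ of $f$. At every temperature there is $a\in(0,x^*)$ with $f(x)>x$ on $[a,x^*)$. These two facts and monotonicity are all that we use about the update rule.

\subsection{Finite times}

Following links backwards from $v$ gives a tree $T_v$, whose nodes are labelled by sites. A vector $y$ is {\it local} if $y_v$ is a fixed $[0,1]$-valued function of the shape and the initial bits of finitely many generations of $T_v$. Let $\bar y$ be the mean of this function on the Galton--Watson tree with offspring $D$.

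Explorations of fixed depth from two given sites whp repeat no label, and then agree with independent Galton--Watson trees. Chebyshev's inequality gives $\av y\to\bar y$ in probability.

We also need that small sets have small neighbourhoods, ignoring directions. For all $r$ and $\omega>0$ there is $\gamma>0$ such that whp
\begin{equation}\label{nbhd}
|A|\le\gamma N\ \Longrightarrow\ \mbox{at most $\omega N$ sites are within distance $r$ of $A$}.
\end{equation}
By iteration it suffices to bound the number of links touching $A$. At most $M\gamma N+\sum_vD_v1\{D_v>M\}$ links end in $A$, and the sum is a small multiple of $N$ for large $M$. Whp there are at most $CN$ links in all. The chance that $\omega N$ of them start in some such $A$ is then at most $2^N(eC\gamma/\omega)^{\omega N}$, which tends to zero for small $\gamma$.

\begin{lemma}\label{finite}
Fix $t$, $L$ and $\varepsilon>0$. There are $c,\gamma>0$ such that:

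{\rm(i)} If $y$ is local, then $G(y)$ is local with mean $f(\bar y)$, and $\av{\Phi_ty}\to\varphi_t(\bar y)$ in probability.

{\rm(ii)} Whp, for every initial state $\sigma$ and every $s\le t$,
$$\Pr\big(|\av{\sigma(s)}-\av{\Phi_s\sigma}|>\varepsilon\big)\le e^{-cN}.$$

{\rm(iii)} Whp, $|\av{\Phi_tx}-\av{\Phi_tx'}|\le\varepsilon$ whenever $x$ and $x'$ differ only within distance $L$ of a set of at most $\gamma N$ sites.
\end{lemma}

\begin{proof}
Run the dynamics on $T_v$ with independent clocks and independent initial bits, a node labelled $u$ having mean $x_u$. The subtrees of a node are independent, so conditioning on its last tick gives (\ref{flow}). Hence the root has mean $(\Phi_tx)_v$ at time $t$.

Its value is determined by its {\it history}: go back to the last tick, branch to the children, and repeat until time 0. Let $\alpha_v$ be the probability that the history reaches generation $r$. This is a local vector with $\bar\alpha\le(t\,\E D)^r/r!$, which is small for large $r$. Cutting the history at generation $r$, and inserting zeros or ones there, gives bounds $Y_v^-\le Y_v^+$ on the root. Their means enclose $(\Phi_tx)_v$ and differ by at most $\alpha_v$. Together with (\ref{nbhd}) this proves (iii).

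For local $y$ these two means are local. So $\av{\Phi_ty}$ converges to the mean of the root on the Galton--Watson tree. There the subtrees of the root are independent copies of the whole tree. This gives the mean $f(\bar y)$ of $G(y)$, and the scalar version of (\ref{flow}). Thus (i) holds.

For (ii), discard each $v$ which has a repeated label in its first $r$ generations, or a site of total degree above $M$ within distance $2r$. By (\ref{nbhd}) this is whp a small fraction of the sites if $M$ is large. For the remaining $v$, the cut histories on the graph and on the tree have the same law. Each shares clocks with boundedly many others. Apply (\ref{conc}) to $Y_v^-$ and $Y_v^+$. The bounds are uniform in $\sigma$ and in $s\le t$.
\end{proof}

\subsection{Removal of damage}

Fix $M$ and $\eta\in(0,1)$, and put $L=\lceil1/\eta\rceil$. In this subsection we keep only the links ending at sites with $D_v\le M$. For a set $X$, define a monotone map on $[0,1]^N$ by
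$$ (\Psi z)_v=1\quad(v\in X),\qquad (\Psi z)_v=\min\Big\{1,\Big(\sum_{u\to v}z_u-\eta\Big)_+\Big\}\quad(v\notin X). $$
Think of $z$ as damage, which adds up where links meet and loses $\eta$ at each step.

\begin{lemma}\label{damage}
There is $\delta_1>0$ such that whp the following holds for all $X\subset Z$ with $|Z|\le\delta_1N$. There is $z\in[0,1]^N$ with $z=1$ on $Z$ and $\Psi z\le z$ such that, for every $n$, the support of $\Psi^{(n+1)L}z$ lies within distance $L$ of a set of at most $4|X|+(3/4)^nN$ sites.
\end{lemma}

\begin{proof}
Let $\kappa=1/(4L)$. The probability that some $s$ sites span more than $(1+\kappa)s$ links is at most
$$ (eN/s)^s\,2^{Ms}(s/N)^{(1+\kappa)s}=[e2^M(s/N)^\kappa]^s. $$
For small $\delta_2$, the sum over $1\le s\le\delta_2N$ tends to zero. Assume that no such set exists, and put $\delta_1=\delta_2/(14L^2)$. We may suppose $Z\neq\emptyset$.

Start with $U=Z$. Suppose that some $v\notin U$ has two links from sites at directed distance at most $L-1$ from $U$. Add to $U$ the site $v$ and shortest paths to these two sources. This adds fewer than $2L$ sites. Each new site receives a link from the enlarged set, and $v$ receives two.

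After $3|Z|$ steps we would have $|U|\le7L|Z|$ and at least $|U|+2|Z|>(1+\kappa)|U|$ links in $U$. This is excluded, so the process stops with $|U|\le7L|Z|$. Put
$$z_v=(1-\eta\,{\rm dist}(U,v))_+,$$
with directed distance. A site outside $U$ has at most one link from the support of $z$. Hence $\Psi z\le z$, and the iterates $\Psi^jz$ decrease.

Let $B_n$ consist of $X$ and the sites with at least two links from the support of $\Psi^{nL}z$. Then $U\supset B_0\supset B_1\supset\cdots$. After step $nL$, positive damage at a site outside $B_n$ comes through a single link, whose source had at least $\eta$ more damage one step earlier. This cannot happen $L$ times in a row. So the support of $\Psi^{(n+1)L}z$ lies within directed distance $L-1$ of $B_n$.

Let $j=|B_{n+1}\setminus X|$. Each of these $j$ sites lies in $B_n$ and has two links from that support. Enlarge $B_n$ to a set $V$ by shortest paths to the sources of these links. Then $|V|\le2L|B_n|\le\delta_2N$, and $V$ spans at least $|V|-|B_n|+2j$ links. Therefore $2j\le|B_n|+\kappa|V|\le\frac32|B_n|$. This gives $|B_{n+1}|\le|X|+\frac34|B_n|$, and the lemma follows.
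\end{proof}

\subsection{Stability of the flow}

\begin{lemma}\label{stable}
For all small $\delta>0$ and all large $t_0$, depending on $\delta$, there is $t_1\ge1$ such that whp, for every $\sigma\in[0,1]^N$:

{\rm(i)} $\av{\Phi_{t_0}\sigma}\le x^*+2\delta$;

{\rm(ii)} if $\av{\Phi_{t_0}\sigma}\ge x^*-\delta$, then $\av{\Phi_t\sigma}\ge x^*-\delta/4$ for all $t\ge t_0+t_1$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ and $M$ with $3\eta+\Pr(D>M)\le f(a)-a$. Take $L$ and $\delta_1$ from Sec.~4.4, and let $\delta\le\eta\delta_1/2$. Choose $s\ge1$ with $\varphi_s(a)>x^*-\delta/8$. Take $\gamma$ from Lemma \ref{finite}(iii) for time $s$ and error $\delta/8$.

\medskip
{\it An upper profile.} Choose $r$ with $f^r(1)<x^*+\delta$, where the power denotes iteration. Put $y^0=G^r(1)$, so that $G(y^0)\le y^0$. Let $e_v$ be the probability that the history on $T_v$ from time $t_0$ reaches time 0 in a generation below $r$. If it does not, inserting ones in generation $r$ bounds the conditional mean of the root by $y^0_v$. Hence
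\begin{equation}\label{upper}
\Phi_{t_0}\sigma\le y^0+e\quad\mbox{for all }\sigma .
\end{equation}
The vector $e$ is local, and $\bar e<\delta$ for large $t_0$. So whp $\av{y^0+e}\le x^*+2\delta$, which proves (i).

\medskip
{\it A lower profile.} Define local vectors by
$$ y^{j+1}_v=1\{D_v\le M\}\,\big(G(y^j)_v-3\eta\big)_+ . $$
They decrease, and $y^j\le(y^0-3\eta)_+$ for $j\ge1$. Since $\bar y^{j+1}\ge f(\bar y^j)-3\eta-\Pr(D>M)$, all their means are at least $a$.

Let $X_j$ be the set of $v$ with $y^j_v-y^{j+1}_v>\eta$ or $y^j_v>0=y^{j+1}_v$. On any given tree, this happens at the root for only finitely many $j$. So we can fix $j\ge1$ such that whp $|X_j|\le\min(\delta_1/2,\gamma/8)N$. Write $y=y^j$ and $X=X_j$. Then
\begin{equation}\label{slack}
v\notin X,\ y_v>0\ \Longrightarrow\ D_v\le M,\ G(y)_v\ge y_v+2\eta .
\end{equation}

\medskip
{\it The initial damage is small.} Let $x=\Phi_{t_0}\sigma$ have $\av x\ge x^*-\delta$. By (\ref{upper}), the vector $y^0+e-x$ is nonnegative, with average at most $3\delta$. It exceeds $3\eta$ wherever $x_v<y_v$. So there are at most $\delta N/\eta$ such sites. Together with $X$ they form a set $Z$ of at most $\delta_1N$ sites. The vector $z$ of Lemma \ref{damage} then satisfies $x\ge(y-z)_+$.

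\medskip
{\it The flow removes it.} Consider any $z'\in[0,1]^N$ with $\Psi z'\le z'$, and put $w=(y-z')_+$. Wherever $y_v>(\Psi z')_v$, we have $v\notin X$ and $(\Psi z')_v<1$. So (\ref{lip}) and (\ref{slack}) give
$$ G(w)_v\ge y_v+2\eta-\sum_{u\to v}z'_u\ge y_v-(\Psi z')_v+\eta . $$
In particular $G(w)\ge w$, so $\Phi_tw\ge w$ for all $t$. Then (\ref{flow}) yields
$$ \Phi_tw\ge(1-e^{-t})G(w)\ge(y-\Psi z')_+\quad\mbox{for all }t\ge\ln(1/\eta). $$

Choose $n$ with $(3/4)^n\le\gamma/2$, and apply this $(n+1)L$ times, starting from $z$. For all $t\ge t'=(n+1)L\ln(1/\eta)$ we get $\Phi_tx\ge(y-\Psi^{(n+1)L}z)_+$. By Lemma \ref{damage}, the right side differs from $y$ only within distance $L$ of at most $\gamma N$ sites. Lemma \ref{finite}(iii) and (i) now give, whp,
$$ \av{\Phi_{t+s}x}\ge\av{\Phi_sy}-\delta/8\ge x^*-\delta/4 . $$
This is (ii) with $t_1=t'+s$.
\end{proof}

\subsection{Proof of Eq.~(\ref{track})}

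We judge a configuration by its predicted future density. Call $\sigma$ {\it good} if $\av{\Phi_{t_0}\sigma}\ge x^*-\delta$. Take $t_0$ so large that the scalar solution is within $\delta/2$ of $x^*$ from time $t_0$ on. By Lemma \ref{finite}(i), the initial state is good whp.

Start from any good state. By Lemmas \ref{stable}(ii) and \ref{finite}(ii), the event
$$\av{\sigma(t_1+t_0)}<x^*-\delta/2$$
has probability at most $e^{-c'N}$. Given that $\sigma(t_1)$ is not good, the same event has probability at least $1/2$, by Lemma \ref{finite}(ii) and the Markov property. So $\sigma(t_1)$ is good except with probability $2e^{-c'N}$. A union bound shows that, for small $c$, the states at all multiples of $t_1$ up to $e^{cN}$ are good, except with exponentially small probability.

Consider the times $t\le e^{cN}$ on a grid of spacing $\delta$. For $t\le t_0+t_1$, Lemma \ref{finite}(i) and (ii) place $\av{\sigma(t)}$ within $\delta$ of the scalar solution. Each later $t$ follows some multiple of $t_1$ by a time in $[t_0+t_1,t_0+2t_1]$. Starting there, Lemmas \ref{stable}(ii) and \ref{finite}(ii) give $\av{\sigma(t)}\ge x^*-\delta$. Starting at $t-t_0$, Lemmas \ref{stable}(i) and \ref{finite}(ii) give $\av{\sigma(t)}\le x^*+3\delta$. Finally, at most $2\delta N$ clocks tick between consecutive grid times.

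Each of these statements fails with probability exponentially small in $N$, at a rate independent of $c$. Taking $\delta$ small compared with $\varepsilon$, and then $c$ small, proves (\ref{track}). \qed

\section{Future Directions}

For directed random graphs with heat-bath rates, the Curie temperature and the magnetisation are now determined exactly. For small-world networks we proved that an ordered phase exists, but did not locate its boundary.

In $d\ge2$ our temperature bound tends to zero with $p$, whereas the simulations \cite{sanchez} suggest that $T_c$ stays of order $J/k_B$. On the ring the two constants of Theorem 2 differ, and part (b) shows that the magnetisation is small without showing that it vanishes. The first-order transition seen in \cite{sanchez} for Metropolis rates at large $p$ also remains unproved. A Metropolis update depends on the old value of the spin, so the closed equation of Sec.~4 does not apply to it.

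\end{document}
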